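\documentclass[]{article}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\fpmod}[1]{\textup{\textsf{fpmod}}(#1)}
\newcommand{\define}[1]{\textit{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cok}{cok}

\begin{document}

\title{Finitely presented modules over a universal localisation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Schofield's theorem that the finitely
presented modules over a universal localisation $R_{\Sigma}$ form the
localisation of the category of finitely presented $R$ modules at the
severe right Ore set generated by $\Sigma$. The universal property of
$R_{\Sigma}$ provides a homomorphism to the endomorphism ring of $R$ in
the localised category, and the theorem follows from this by a direct
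calculation with fractions. The description of an induced module as a
direct limit, which was a step in the original proof, becomes a
corollary.
\end{abstract}

\section{Introduction}

The aim of this note is to deduce a theorem of Schofield directly from
the definition of a universal localisation. Let $R$ be any ring and
$\Sigma$ any set of maps between finitely generated projective $R$
modules. Theorem 4.1 of \cite{Sch} says that induction identifies the
category of finitely presented $R_{\Sigma}$ modules with the
localisation of the category of finitely presented $R$ modules at the
severe right Ore set generated by $\Sigma$ (the definitions are
recalled in section \ref{sec:ore}). We prove this, in the same
generality, as theorem \ref{th:main}.

Schofield's proof attaches to each finitely presented module a direct
limit, computes the maps between these limits, and so embeds the
localised category in the category of all $R$ modules. The limits are
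then identified with induced modules, by recognising the $R_{\Sigma}$
modules among the $R$ modules and using the fact that $R\to R_{\Sigma}$
is an epimorphism. Finally, cokernels in the localised category are
used to reach every finitely presented $R_{\Sigma}$ module. The closest
general theory is that of H\'ebert, Ad\'amek and Rosick\'y \cite{HAR},
who relate orthogonality classes in locally finitely presentable
categories to categories of fractions; closure conditions like
Schofield's appear there and in \cite{AHS}. To apply that theory one
would again have to identify the $R_{\Sigma}$ modules among all $R$
modules.

None of these steps is needed. The endomorphism ring $E$ of $R$ in the
localised category inverts $\Sigma$, so there is a homomorphism
$R_{\Sigma}\to E$. With it we can write down the inverse of induction
on maps out of $R$, and a free presentation does the rest. We form no
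limits, need no cokernels in the localised category, and construct no
inverse functor. The only results we quote are the existence of
$R_{\Sigma}$ and the description of maps in an Ore localisation as
fractions, which are the two constructions needed to state the theorem.

We have not seen this argument elsewhere, but its ingredients have
precedents. Looking for $R_{\Sigma}$ as the endomorphism ring of $R$ in
a localised category is familiar from its construction out of the
category of projective modules (see \cite[Chapter 4]{SchBook} and
\cite[Chapter 2]{Krause}), and the ring $E$ itself is used in
\cite[section 3]{Sch} to construct division rings. The calculation in
lemma \ref{lem:free} is a form of Yoneda's lemma, which plays a similar
part in the usual proof that localisation does not change the maps into
a local object \cite[Chapter 1]{Krause}.

In the last section we recover Schofield's description of induced
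modules as direct limits, and record what the argument says about other
ring homomorphisms.

\section{Severe right Ore sets and fractions}
\label{sec:ore}

Modules are right modules, and $\fpmod{R}$ is the category of finitely
presented $R$ modules, taken to be small. We write $gf$ for $f$
followed by $g$. Schofield composes in the opposite order, which
accounts for the word ``right'' in his terminology.

A set $\sigma$ of maps in $\fpmod{R}$ is a \define{severe right Ore
set} when
\begin{enumerate}
\item every isomorphism lies in $\sigma$;
\item composites of maps in $\sigma$ lie in $\sigma$;
\item the pushout of a map in $\sigma$ along any map lies in $\sigma$;
\item whenever $at=0$ with $t\in\sigma$, the cokernel map of $a$ lies
in $\sigma$.
\end{enumerate}
These conditions survive intersections, so any set of maps generates a
severe right Ore set.

By condition 3, if $t\in\sigma$ and $a$ have the same domain then
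$ua=bt$ for some $u\in\sigma$ and some $b$. By condition 4, if $at=0$
with $t\in\sigma$ then $ua=0$ for some $u\in\sigma$. A set with these
two properties that satisfies conditions 1 and 2 is a \define{right Ore
set}; in the language of Gabriel and Zisman it admits a calculus of
left fractions. For such a set we use the following standard facts
\cite[Chapter I, sections 2 and 3]{GZ}. There is an additive category
$\fpmod{R}_{\sigma}$, with the same objects as $\fpmod{R}$, and an
additive functor $M\mapsto[M]$, $f\mapsto[f]$ to it, which is universal
among additive functors inverting $\sigma$. Moreover
\begin{enumerate}
\item[(O1)] each map $[M]\to[N]$ equals $[t]^{-1}[f]$ for some
$t\colon N\to N'$ in $\sigma$ and some $f\colon M\to N'$;
\item[(O2)] $[f]=0$ if and only if $uf=0$ for some $u\in\sigma$.
\end{enumerate}

An \define{$R$-ring} is a ring $T$, possibly zero, together with a
homomorphism from $R$. It \define{inverts} a set $\Sigma$ of maps
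between finitely generated projective $R$ modules if
$\alpha\otimes_{R}T$ is bijective for all $\alpha\in\Sigma$. The
\define{universal localisation} $R_{\Sigma}$ is the $R$-ring which
inverts $\Sigma$ and has exactly one homomorphism of $R$-rings to each
$R$-ring inverting $\Sigma$. It always exists
\cite[Theorem 4.1]{SchBook}.

From now on we fix $\Sigma$, let $\sigma$ be the severe right Ore set it
generates, and put
\[
S=R_{\Sigma},\qquad
F=-\otimes_{R}S\colon\fpmod{R}\to\fpmod{S}.
\]
The theorem cannot be stated without the next observation, which is due
to Schofield \cite[Lemma 2.3]{Sch}. We include the proof.

\begin{lemma}
\label{lem:inverts}
The functor $F$ inverts every map in $\sigma$.
\end{lemma}
\begin{proof}
The set of maps inverted by $F$ contains $\Sigma$ and satisfies
conditions 1 and 2. It satisfies condition 3 since $F$ preserves
pushouts. If $at=0$ and $F(t)$ is invertible then $F(a)=0$, so $F$
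takes the cokernel map of $a$ to an isomorphism. This is condition 4,
and so the set contains $\sigma$.
\end{proof}

Hence $F$ induces an additive functor
\[
\Lambda\colon\fpmod{R}_{\sigma}\to\fpmod{S},\qquad
\Lambda([t]^{-1}[f])=F(t)^{-1}F(f).
\]

\section{Universal localisation via an endomorphism ring}
\label{sec:main}

We look first at maps out of $[R]$. For an element $n$ of a finitely
presented module $N$, let $l_{n}\colon R\to N$ be the map $r\mapsto
nr$. The ring $E=\End([R])$ is an $R$-ring by way of
$r\mapsto[l_{r}]$. Evaluation at $1$ identifies $\Hom_{S}(S,FN)$ with
$FN$, so that $\Lambda$ gives a map
\[
\lambda_{N}\colon\Hom([R],[N])\to N\otimes_{R}S,\qquad
\lambda_{N}([l_{n}])=n\otimes1 .
\]
Since $\Lambda$ is an additive functor, $\lambda_{R}\colon E\to S$ is a
homomorphism of $R$-rings, and
$\lambda_{N}(xe)=\lambda_{N}(x)\lambda_{R}(e)$ for $x\colon[R]\to[N]$
and $e\in E$.

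\begin{lemma}
\label{lem:split}
There is a homomorphism of $R$-rings $\phi\colon S\to E$ such that
$\lambda_{R}\phi=1_{S}$.
\end{lemma}
\begin{proof}
The map $N\otimes_{R}E\to\Hom([R],[N])$ given by $n\otimes
e\mapsto[l_{n}]e$ is natural in $N$. It is bijective for $N=R$, hence
by additivity for every finitely generated projective $N$. For
$\alpha\in\Sigma$ it therefore identifies $\alpha\otimes_{R}E$ with
composition with the isomorphism $[\alpha]$. So $E$ inverts $\Sigma$,
and the universal property of $S$ gives $\phi$. By the uniqueness in
that property, $\lambda_{R}\phi=1_{S}$.
\end{proof}

The homomorphism $\phi$ lets us write down the inverse of
$\lambda_{N}$.

\begin{lemma}
\label{lem:free}
For every finitely presented module $N$, the map $\lambda_{N}$ is
bijective.
\end{lemma}
\begin{proof}
Define $\theta_{N}\colon N\otimes_{R}S\to\Hom([R],[N])$ by
$\theta_{N}(n\otimes s)=[l_{n}]\phi(s)$. Then
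$\lambda_{N}\theta_{N}(n\otimes s)=(n\otimes1)s=n\otimes s$.

In the other direction, let $x\colon[R]\to[N]$. By (O1), $[t]x=[l_{m}]$
for some $t\colon N\to N'$ in $\sigma$ and some $m\in N'$. Both
$\theta$ and $\lambda$ are natural with respect to maps of modules, so
\[
[t]\,\theta_{N}\lambda_{N}(x)
=\theta_{N'}\lambda_{N'}([t]x)
=\theta_{N'}(m\otimes1)=[l_{m}]=[t]x .
\]
Cancelling $[t]$ gives $\theta_{N}\lambda_{N}(x)=x$.
\end{proof}

By additivity, $\Lambda$ is bijective on $\Hom([P],[N])$ whenever $P$
is a finitely generated free module. In view of (O1) and (O2), this
says the following about such a module $P$.
\begin{enumerate}
\item[(a)] Given $g\colon FP\to FN$, there are $t\colon N\to N'$ in
$\sigma$ and $f\colon P\to N'$ with $F(t)g=F(f)$.
\item[(b)] Given $f\colon P\to N$ with $F(f)=0$, there is $u\in\sigma$
with $uf=0$.
\end{enumerate}
These are module-theoretic counterparts of Cramer's rule and of
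Malcolmson's criterion (compare \cite[Chapter 4]{SchBook}), and the
theorem follows from them.

\begin{theorem}[Schofield]
\label{th:main}
For any ring $R$ and any set $\Sigma$ of maps between finitely
generated projective $R$ modules, with $\sigma$ the severe right Ore set
generated by $\Sigma$, induction gives an equivalence
$\Lambda\colon\fpmod{R}_{\sigma}\to\fpmod{R_{\Sigma}}$.
\end{theorem}
\begin{proof}
Let $M$ and $N$ be finitely presented, and choose an exact sequence
$P'\xrightarrow{a}P\xrightarrow{p}M\to0$ with $P$ and $P'$ finitely
generated and free.

Suppose that $\Lambda$ kills $[t]^{-1}[f]\colon[M]\to[N]$. Then
$F(fp)=0$, so by (b) we have $ufp=0$ for some $u\in\sigma$. As $p$ is
surjective, $uf=0$, and so $[f]=0$. Thus $\Lambda$ is faithful.

Let $g\colon FM\to FN$. By (a) we may write $F(t)gF(p)=F(f)$ with
$t\in\sigma$. Then $F(fa)=0$, so by (b) we have $ufa=0$ for some
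$u\in\sigma$, that is, $uf=hp$ for some $h$. Now
$F(ut)gF(p)=F(h)F(p)$ and $F(p)$ is surjective, so
$g=\Lambda([ut]^{-1}[h])$. Thus $\Lambda$ is full.

Lastly, a finitely presented $S$ module is the cokernel of some
$g\colon F(R^{i})\to F(R^{j})$. Write $F(t)g=F(f)$ as in (a). Since
$F(t)$ is invertible, $\cok g\cong\cok F(f)\cong\Lambda([\cok f])$.
Thus $\Lambda$ is essentially surjective.
\end{proof}

\section{Induced modules}
\label{sec:ind}

The direct limit formula of \cite[Theorem 4.2]{Sch} can now be read off
from (a) and (b). Fix a finitely presented module $M$. The maps
$t\colon M\to M_{t}$ in $\sigma$ index a system of modules, whose
transition maps are the maps $u\colon M_{t}\to M_{ut}$ in $\sigma$.

\begin{theorem}
\label{th:limit}
The maps $M_{t}\to M\otimes_{R}R_{\Sigma}$ given by $m\mapsto
F(t)^{-1}(m\otimes1)$ induce an isomorphism of $R$ modules
$\varinjlim M_{t}\cong M\otimes_{R}R_{\Sigma}$.
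\end{theorem}
\begin{proof}
These maps commute with the transition maps. Taking $P=R$ in (a) shows
that the induced map is surjective. Any two modules of the system map
to a third, their pushout under $M$, so each element of the limit is
represented by some $m\in M_{t}$. If its image is zero then
$F(l_{m})=0$, and by (b) some transition map kills $m$.
\end{proof}

We end by noting that the universal property of $R_{\Sigma}$ was used
only in lemma \ref{lem:split}, and the severity of $\sigma$ only to see
that it is a right Ore set inverted by $F$. So the argument gives a
criterion for arbitrary $R$-rings.

\begin{theorem}
\label{th:criterion}
Let $T$ be an $R$-ring and let $\tau$ be a right Ore set in $\fpmod{R}$
inverted by $-\otimes_{R}T$. The induced functor
$\fpmod{R}_{\tau}\to\fpmod{T}$ is an equivalence if and only if the
homomorphism $\End([R])\to T$ that it defines has a right inverse which
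is a homomorphism of $R$-rings.
\end{theorem}
\begin{proof}
If the functor is an equivalence then this homomorphism is an
isomorphism. Conversely, calling the right inverse $\phi$, the proofs
of lemma \ref{lem:free} and theorem \ref{th:main} apply with $T$ and
$\tau$ in place of $S$ and $\sigma$.
\end{proof}

\end{document}
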